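# The Pursley–Sarwate inequality is the only asymptotic constraint on the demerit factors of binary sequence pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günther and Schmidt constructed pairs of unimodular sequences whose Pursley–Sarwate criterion tends to 1 and whose three demerit factors tend to $(0,0,1)$ or $(\frac12,\frac12,\frac12)$. They asked which triples can occur. We show that these are exactly the triples $(\alpha,\beta,1-\sqrt{\alpha\beta})$ with $\alpha,\beta\ge0$ and $\alpha\beta\le1$, and that all of them occur for binary sequences, through all lengths. In fact, every nonnegative triple satisfying the Pursley–Sarwate inequality is a limit of binary pairs. We also determine all limits for $k$ sequences. These results follow from a theorem that prescribes the joint value distribution of the power spectra.

## 1. Introduction

For complex sequences $A,B$ indexed by $0,\dots,N-1$ and extended by zero, let
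$$C_{A,B}(u)=\sum_n A(n)\overline{B(n+u)}.$$
If $A$ and $B$ are unimodular, their demerit factors and Pursley–Sarwate criterion are
$$\operatorname{CDF}(A,B)=\frac1{N^2}\sum_u|C_{A,B}(u)|^2,\qquad \operatorname{ADF}(A)=\operatorname{CDF}(A,A)-1,$$
$$\operatorname{PSC}(A,B)=\sqrt{\operatorname{ADF}(A)\operatorname{ADF}(B)}+\operatorname{CDF}(A,B).$$
The Pursley–Sarwate inequality [PS, KM] states that
$$|\operatorname{CDF}(A,B)-1|\le\sqrt{\operatorname{ADF}(A)\operatorname{ADF}(B)}. \tag{1}$$
In particular $\operatorname{PSC}\ge1$. A *limit triple* is a finite limit of $(\operatorname{ADF}(A),\operatorname{ADF}(B),\operatorname{CDF}(A,B))$ along pairs of increasing length.

### Previous results

- Katz and Moore [KM] showed that $\operatorname{PSC}=1$ holds exactly for Golay pairs, and that the standard Golay recursions give the limit triple $(\frac13,\frac13,\frac23)$.
- Günther and Schmidt [GS] obtained $(0,0,1)$ and, in even lengths, $(\frac12,\frac12,\frac12)$. They used Chu sequences, whose alphabet grows with the length. They asked for all limit triples of unimodular pairs with $\operatorname{PSC}\to1$.
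- Recent preprints of OpenAI [O1, O2] construct binary sequences with $\operatorname{ADF}\to0$, and even ultraflat ones. By (1), this gives the binary limit triple $(0,\beta,1)$ whenever $\beta$ is a limiting ADF of binary sequences. By Kronecker products, it also makes the triple of any one binary pair a limit triple. It does not determine which triples occur.
- Du [Du] proved that chirp-like unimodular sequences can have a spectrum that is asymptotically flat on a proper arc and negligible outside it. Complementary arcs then give the unimodular triples $(\alpha,1/\alpha,0)$. Du also proved that such spectra are impossible over any fixed finite alphabet.

To my knowledge, the question of [GS] has remained open, and no binary pairs with $\operatorname{CDF}\to0$ and bounded ADFs were known.

### New results

Call a subset $\mathcal A$ of the unit circle a *balanced alphabet* if its convex hull contains $0$. Examples are $\{-1,1\}$, the $n$th roots of unity for any $n\ge2$, and the whole circle. Throughout, fix a balanced alphabet $\mathcal A$ and a function $\omega(N)\to\infty$, which may grow arbitrarily slowly.

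A *family* consists of one tuple $(A_1,\dots,A_k)$ of sequences in $\mathcal A^N$ for **every** length $N$. It has *low peaks* if, as $N\to\infty$,
$$\max_{u\ne0}|C_{A_i,A_i}(u)|=o(N)\quad\text{and eventually}\quad \max_u|C_{A_i,A_j}(u)|\le\omega(N)\sqrt N\quad(i\ne j).$$
When the CDF has a positive limit, the second bound is optimal apart from the factor $\omega(N)$.

**Theorem 1.** *For $(\alpha,\beta,\gamma)\in\mathbb R^3$ the following are equivalent.*

1. *$\alpha,\beta,\gamma\ge0$ and $(\gamma-1)^2\le\alpha\beta$.*
2. *$(\alpha,\beta,\gamma)$ is a limit triple of unimodular pairs.*
3. *$(\alpha,\beta,\gamma)$ is the limit triple of a family of pairs over $\mathcal A$ with low peaks.*

*In particular, for unimodular and for binary pairs alike, the limit triples with $\operatorname{PSC}\to1$ are exactly*
$$(\alpha,\ \beta,\ 1-\sqrt{\alpha\beta}),\qquad \alpha,\beta\ge0,\quad \alpha\beta\le1.$$

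This answers the question of [GS]. For example, $(1,1,0)$ is a binary limit triple.

A matrix is *completely positive* if it is a finite sum of matrices $bb^{\mathsf T}$ with entrywise nonnegative vectors $b$. Let $\mathbf 1$ be the all-ones vector.

**Theorem 2.** *A real symmetric $k\times k$ matrix $M$ is a limit of matrices $(\operatorname{CDF}(A_i,A_j))_{i,j}$ of unimodular $k$-tuples if and only if*
$$\widetilde M=\begin{pmatrix}1&\mathbf 1^{\mathsf T}\\ \mathbf 1&M\end{pmatrix}$$
*is completely positive. In that case $M$ is the limit for a family over $\mathcal A$ with low peaks.*

*For $k\le3$ the condition says that $M$ is entrywise nonnegative and $M-\mathbf 1\mathbf 1^{\mathsf T}$ is positive semidefinite. For $k\ge4$ it is strictly stronger than that.*

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=\exp(2\pi\mathrm it)$. All tori carry Haar probability measure. For $X\in\mathbb C^N$ put
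$$\widehat X(t)=N^{-1/2}\sum_nX(n)e(-nt),\qquad f_X=|\widehat X|^2 .$$
Then $N\widehat X\overline{\widehat Y}=\sum_uC_{X,Y}(u)e(ut)$. So, for unimodular $A,B$,
$$\int f_A=1,\qquad \operatorname{CDF}(A,B)=\int f_Af_B,\qquad \operatorname{ADF}(A)=\int(f_A-1)^2. \tag{2}$$
The first identity turns out to be the only asymptotic restriction on the joint distribution of power spectra.

**Theorem 3.** *Let $1\le p<\infty$. Let $\mu$ be a probability measure on $[0,\infty)^k$ with finite $p$th moment, under which every coordinate has mean $1$. Then there is a family over $\mathcal A$ with low peaks such that*
$$\int_{\mathbb T}g\big(f_{A_1}(t),\dots,f_{A_k}(t)\big)\,dt\longrightarrow\int g\,d\mu$$
*for every continuous $g$ with $g(x)=O(1+|x|^p)$.*

The $L^p$-flatness of [O1] is the case $k=1$, $\mu=\delta_1$, $\mathcal A=\{-1,1\}$.

Balance cannot be dropped for closed alphabets. If the convex hull of the alphabet has distance $\delta>0$ from $0$, then $f_A(0)\ge\delta^2N$. Cauchy–Schwarz then gives $1+\operatorname{ADF}(A)\ge\delta^4N/2$.

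In the unimodular setting of [GS], every optimal triple also has an explicit construction with a rate. Let $Z_L(a,w)$ be the *chirp* with entries $e(an+wn^2/(2L))$ for $0\le n<L$. It is empty if $L=0$. A vertical bar denotes concatenation.

**Theorem 4.** *Let $\alpha,\beta\ge0$ with $\alpha\beta\le1$. Choose $\lambda>0$ with $\beta\le\lambda^2$ and $\alpha\lambda^2\le1$. Put*
$$w=\frac1{1+\lambda^2},\qquad L=\lfloor w(1-\lambda\sqrt\alpha)N\rfloor,\qquad L'=\lfloor w(1+\lambda\sqrt\beta)N\rfloor,$$
$$A=Z_L(0,w)\,|\,Z_{N-L}(w,1-w),\qquad B=Z_{L'}(w,-w)\,|\,Z_{N-L'}(1,w-1).$$
*Then $\max_u|C_{A,B}(u)|=O(\sqrt N)$ and*
$$(\operatorname{ADF}(A),\operatorname{ADF}(B),\operatorname{CDF}(A,B))=(\alpha,\beta,1-\sqrt{\alpha\beta})+O(N^{-1/2}\log N).$$
*If $\alpha\beta>0$, then $\operatorname{PSC}(A,B)=1+O(N^{-1/2})$. The constants depend on $\alpha,\beta,\lambda$.*

### Method and credit

The proof of Theorem 3 builds on the strategy of [O1]: sample an almost $\pm1$-valued trigonometric polynomial along quadratic phases, separate the resulting chirps by a hypergraph matching, and round by discrepancy theory. The recursion in Lemma 7 and the first step of Lemma 8 are taken from [O1]. We prove what we need, and no result of [O1, O2] is assumed.

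The main new step is Lemma 9. It packs spectral boxes of different heights, for all $k$ sequences, into the level sets of one common random step function on a torus $\mathbb T^d$. The substitution $t\mapsto(t,Lt,\dots,L^{d-1}t)$ then carries this function to the circle. Its level sets become finely scattered, which is why Du's obstruction does not apply.

Theorems 1–3 are existence results and give no rate of convergence.

## 2. Standard tools

**(T1) Van der Corput** [Ti, Lemma 4.8 and Theorem 5.9]. Let $\varphi$ be a real quadratic polynomial. If $|\varphi'|\le\vartheta<1$ on $[0,L]$, then
$$\sum_{0\le n<L}e(\varphi(n))=\int_0^Le(\varphi(x))\,dx+O_\vartheta(1).$$
If $\varphi''=b\ne0$, the sum of $e(\varphi(n))$ over at most $L$ consecutive integers is $O(L|b|^{1/2}+|b|^{-1/2})$.

**(T2) Bounded differences** [McD]. Let $U$ be a real function of $n$ independent variables that changes by at most $b$ when one variable changes. Then $\Pr(|U-\mathbb EU|\ge y)\le2\exp(-2y^2/(nb^2))$.

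**(T3) The Frankl–Rödl–Pippenger theorem, in Kahn's fractional form** [Ka]. For every $d\ge2$ and $\eta>0$ there is $\delta>0$ with the following property. Give the edges of a finite $d$-uniform hypergraph nonnegative weights with sum $W$. Suppose that the edges through any vertex have total weight at most $1$, and those through any two distinct vertices have total weight at most $\delta$. Then there are at least $(1-\eta)W$ pairwise disjoint edges.

**(T4) Spencer's theorem, in linear discrepancy form** [Sp, LSV]. Let $V$ be a matrix with $N$ columns, at most $cN$ rows, and entries in $[-1,1]$. For every $y\in[-1,1]^N$ there is $y'\in\{-1,1\}^N$ with $\|V(y'-y)\|_\infty=O_c(\sqrt N)$.

**(T5) Complete positivity** [BS]. The completely positive matrices of order $n$ form a closed convex cone. It is contained in the cone of entrywise nonnegative positive semidefinite matrices, with equality if and only if $n\le4$.

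**(T6) Wasserstein distance** [Vi, Chapter 6]. Let $W_p(\mu,\mu')$ be the infimum of $(\mathbb E|X-X'|^p)^{1/p}$ over random vectors $X,X'$ with laws $\mu,\mu'$. This is a metric on the probability measures on $[0,\infty)^k$ with finite $p$th moment, and the finitely supported measures are dense. Convergence in $W_p$ implies convergence of the integrals of all continuous $g$ with $g(x)=O(1+|x|^p)$.

## 3. Chirps and the explicit pairs

For $0<|w|<1$ let $I(a,w)=\{a+\tau w:0<\tau<1\}\subset\mathbb T$. Let $G_L(a,w;t)$ denote $\widehat Z(t)$ for $Z=Z_L(a,w)$. The following estimate is classical.

**Lemma 5.** *Uniformly in $L\ge1$, $a$ and $t$,*
$$|G_L(a,w;t)|=|w|^{-1/2}\,1_{I(a,w)}(t)+O_w\!\left(\min\Big\{1,\frac1{\sqrt L\,\operatorname{dist}_{\mathbb T}(t,\{a,a+w\})}\Big\}\right).$$

*Proof.* By translation and conjugation, assume $a=0$ and $w>0$. Represent $t$ by a real number with $|t-w/2|\le1/2$. The phase $\varphi(x)=wx^2/(2L)-tx$ satisfies $|\varphi'|\le(1+w)/2<1$ on $[0,L]$. Applying (T1) and completing the square gives
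$$|G_L(0,w;t)|=w^{-1/2}\left|\int_{-t\sqrt{L/w}}^{(w-t)\sqrt{L/w}}e(y^2/2)\,dy\right|+O_w(L^{-1/2}).$$
Now use $\int_{\mathbb R}e(y^2/2)\,dy=e(1/8)$ and $\int_Y^\infty e(y^2/2)\,dy=O(\min\{1,1/Y\})$ for $Y\ge0$. ∎

**Proof of Theorem 4.** Let $h=-\lambda$ on $(0,w)$ and $h=1/\lambda$ on $(w,1)$. Then $\int h=0$ and $\int h^2=1$. The conditions on $\lambda$ give $0\le L,L'\le N$. Each of the four chirps either is empty for all $N$ or has length of order $N$.

Put $\eta(t)=\min\{1,(\sqrt N\operatorname{dist}_{\mathbb T}(t,\{0,w\}))^{-1}\}$. In each of $A$ and $B$, the two chirps have the disjoint arcs $(0,w)$ and $(w,1)$. By Lemma 5, up to an error $O(\eta)$, the function $f_A$ equals $L/(wN)$ on the first arc and $(N-L)/((1-w)N)$ on the second. The same holds for $f_B$ with $L'$. Hence
$$f_A-1=\sqrt\alpha\,h+O(\eta),\qquad f_B-1=-\sqrt\beta\,h+O(\eta).$$
Since $\int\eta=O(N^{-1/2}\log N)$, the demerit factors follow from (2).

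Put $y=f_A-1$ and $z=f_B-1$. If $\alpha\beta>0$, then
$$\operatorname{PSC}(A,B)-1=\tfrac12\|y\|_2\|z\|_2\left\|\frac y{\|y\|_2}+\frac z{\|z\|_2}\right\|_2^2=O\Big(\int\eta^2\Big)=O(N^{-1/2}).$$

Finally, $C_{A,B}(u)$ is a sum of at most four quadratic exponential sums. The phases in $A$ have positive second derivative and those in $B$ have negative second derivative, all of size comparable to $1/N$. So each phase difference has second derivative comparable to $1/N$, and (T1) gives $O(\sqrt N)$. ∎

## 4. The main proposition and an auxiliary polynomial

Sections 4–6 prove the following statement.

**Proposition 6.** *Let $\mu=\sum_r\mu_r\delta_{x_r}$ be a finitely supported probability measure with masses $\mu_r>0$ and distinct atoms $x_r=(x_{r1},\dots,x_{rk})\in\mathbb Q_{>0}^k$. Assume $\sum_r\mu_rx_{ri}=1$ for all $i$. Let $1\le p<\infty$ and $0<\varepsilon<1/4$. Then there is a constant $K$ such that, for all large $N$, some $A_1,\dots,A_k\in\mathcal A^N$ satisfy:*

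- (a) *the law $\mu'$ of $(f_{A_1},\dots,f_{A_k})$ has $W_p(\mu',\mu)\ll\varepsilon^{1/(2p)}$;*
- (b) *$|C_{A_i,A_i}(u)|\ll\varepsilon^{1/(2p)}N$ for all $i$ and all $u\ne0$;*
- (c) *$|C_{A_i,A_{i'}}(u)|\le K\sqrt N$ for all $i\ne i'$ and all $u$.*

**Constants implied by $\ll$ depend only on $\mu$, $k$ and $p$.** The constant $K$ and the threshold for $N$ may depend on all the data.

By Carathéodory's theorem, there are $\zeta_1,\zeta_2,\zeta_3\in\mathcal A$, not necessarily distinct, whose convex hull $\mathcal K$ contains $0$. Put
$$\Psi(\sigma,\tau)=\frac{1+\sigma}2\zeta_1+\frac{(1-\sigma)(1+\tau)}4\zeta_2+\frac{(1-\sigma)(1-\tau)}4\zeta_3 .$$
This function is affine in each variable. It maps $[-1,1]^2$ onto $\mathcal K$ and $\{-1,1\}^2$ into $\mathcal A$. Both partial derivatives have modulus at most $1$ on $[-1,1]^2$. For the binary alphabet one can take $\Psi(\sigma,\tau)=\sigma$.

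**Lemma 7.** *There are an integer $m$, a set $S\subset\mathbb Z^m$ of $d\ge2$ pairwise linearly independent vectors, and nonzero $c_s\in\mathbb C$, such that*
$$F(y)=\sum_{s\in S}c_s\big(e(s\cdot y)+e(-s\cdot y)\big)$$
*maps $\mathbb T^m$ into $\mathcal K$, and $1-\varepsilon\le\sum_s2|c_s|^2\le1$.*

*Proof.* Choose $\sigma_0,\tau_0\in[-1,1]$ with $\Psi(\sigma_0,\tau_0)=0$. Following [O1], define trigonometric polynomials $P_j$ on $\mathbb T^j$ by
$$P_0=\sigma_0,\qquad P_j=P_{j-1}+\tfrac12(1-P_{j-1}^2)\cos(2\pi y_j).$$
Since $\frac12(1-z^2)\le1-|z|$ for $|z|\le1$, we have $|P_j|\le1$. By induction, $P_j$ is even, has mean $\sigma_0$, and each of its nonzero frequencies has a coordinate equal to $\pm1$. The numbers $M_j=\int P_j^2\le1$ satisfy
$$M_j=M_{j-1}+\tfrac18\int(1-P_{j-1}^2)^2\ge M_{j-1}+\tfrac18(1-M_{j-1})^2,$$
so $M_j\to1$.

Define $P'_j$ in the same way from $\tau_0$, using a disjoint set of variables. Let $F=\Psi(P_j,P_j')$. Then $F$ is even, takes values in $\mathcal K$, and has mean $\Psi(\sigma_0,\tau_0)=0$. Also
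$$1\ge|F|\ge1-(1-|P_j|)-(1-|P_j'|),$$
so $1-\varepsilon\le\int|F|^2\le1$ for large $j$.

Every frequency of $F$ has a coordinate $\pm1$ and is therefore primitive. Hence two parallel frequencies agree up to sign. Let $S$ contain one frequency from each pair $\pm s$. Evenness gives the stated form of $F$, and Parseval gives the bounds. If $|S|\le1$, then $|F|\le1$ would force $\int|F|^2\le\frac12$. So $|S|\ge2$. ∎

**Lemma 8.** *There are a positive probability vector $(\rho_s)_{s\in S}$, a positive integer $\Delta$, and vectors $v_1^{ir},\dots,v_d^{ir}\in\mathbb Z^m$ for each $(i,r)$, such that, with $w^{ir}_{sj}=s\cdot v_j^{ir}$,*
$$\left|\frac{2|c_s|^2}{\rho_s}-1\right|\le2\varepsilon, \tag{3}$$
$$\prod_{j=1}^d|w_{sj}^{ir}|=\frac{\Delta\rho_s}{x_{ri}}, \tag{4}$$
$$|w^{ir}_{sj}|\ne|w^{i'r'}_{s'j}|\quad\text{whenever }i\ne i'. \tag{5}$$

*Proof.* Write $S=\{s_1,\dots,s_d\}$. By pairwise independence, there are $u_j\in\mathbb R^m$ with $s_j\cdot u_j=0$ and $s_l\cdot u_j\ne0$ for $l\ne j$. For $\tau>0$ put
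$$v_j=u_j+\frac{\tau|c_{s_j}|^2}{|s_j|^2\prod_{l\ne j}|s_j\cdot u_l|}\,s_j,\qquad \Delta_s=\prod_j|s\cdot v_j|,\qquad \rho_s=\frac{\Delta_s}{\sum_{s'}\Delta_{s'}} .$$
As $\tau\to0$ we have $\Delta_s/\tau\to|c_s|^2$. Hence $2|c_s|^2/\rho_s\to\sum_{s'}2|c_{s'}|^2\in[1-\varepsilon,1]$.

For small $\tau$, all $\Delta_s$ are positive and (3) holds strictly. These properties survive a small perturbation and a common rescaling of the $v_j$. So we may take $v_j\in\mathbb Z^m$.

Now put
$$v_j^{ir}=\Lambda b^{\,i}v_j\quad(j<d),\qquad v_d^{ir}=\Lambda b^{-(d-1)i}x_{ri}^{-1}v_d .$$
Since $d\ge2$, a large integer $b$ ensures (5), whatever the value of $\Lambda>0$. Choose the positive integer $\Lambda$ to clear denominators. Then (4) holds with $\Delta=\Lambda^d\sum_s\Delta_s$. ∎

## 5. Packing boxes into common level sets

Given an integer $Q>\max|w_{sj}^{ir}|$ and a point $\theta=(\theta_1,\dots,\theta_d)\in(\mathbb T^m)^d$, define the open boxes
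$$R_s^{ir}(\theta)=\prod_{j=1}^dI\big(s\cdot\theta_j,\ w_{sj}^{ir}/Q\big)\subset\mathbb T^d\qquad(s\in S).$$

**Lemma 9.** *One can choose $Q$ so that $H=Q^d/(2\Delta)$ is an integer, together with finite sets $\Theta_{ir}\subset(\mathbb T^m)^d$ and a step function $\Phi=(\Phi_1,\dots,\Phi_k)$ on $\mathbb T^d$ with values among the $x_r$, such that for all $i,r$:*

1. *$(1-\varepsilon)\mu_rx_{ri}H\le|\Theta_{ir}|\le\mu_rx_{ri}H$;*
2. *the $2d|\Theta_{ir}|$ boxes $\pm R_s^{ir}(\theta)$, for $s\in S$ and $\theta\in\Theta_{ir}$, are pairwise disjoint, and $\Phi=x_r$ on each of them;*
3. *every Fourier coefficient of $\Phi_i$ at a nonzero frequency has modulus at most $\varepsilon$.*

*Proof.* Fix a positive integer $D$ divisible by $2\Delta$ and by all $2|w_{sj}^{ir}|$. Let $q$ be a large odd prime, so that any two elements of $S$ are linearly independent modulo $q$. Put $Q=Dq$ and $\eta=\varepsilon/4$. In this proof $q\to\infty$, and implied constants may depend on everything except $q$.

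**A random colouring.** For $g\in\mathbb F_q^d$, the *cell* $g$ is $g/q+[-\frac1{2q},\frac1{2q})^d$. Give each class $\{g,-g\}$ an independent random colour, equal to $(r,s)$ with probability $\mu_r\rho_s$. Let $\Phi=x_r$ on the cells whose colour has first component $r$.

The Fourier coefficient of $\Phi_i$ at $n\in\mathbb Z^d$ is
$$\Big(q^{-d}\sum_g\Phi_i(g/q)\,e(-n\cdot g/q)\Big)\prod_{j}\frac{\sin(\pi n_j/q)}{\pi n_j/q},$$
where a factor with $n_j=0$ is read as $1$. If $n\ne0$ and $n\equiv0\pmod q$, the product vanishes.

If $n\not\equiv0\pmod q$, the first factor has mean zero and depends only on $n$ modulo $q$. It changes by $O(q^{-d})$ when one colour changes. Apply (T2) to its real and imaginary parts and take a union bound over the residues. This shows that property 3 holds with probability $1-o(1)$.

**Candidates.** Fix $(i,r)$, drop these superscripts, and write $x=x_{ri}$. An *$s$-box* is a set
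$$\prod_jI(\ell_jw_{sj}/Q,\ w_{sj}/Q),\qquad \ell_j\in\mathbb Z/(Q/|w_{sj}|)\mathbb Z .$$
For fixed $s$, the $s$-boxes are the $O(q^d)$ open boxes of a grid. In each coordinate, all multiples of $1/(2q)$ are grid points, because $2|w_{sj}|$ divides $D$. So each $s$-box $R$ lies in one cell, and $-R$ is a different $s$-box, lying in the opposite cell.

A *candidate* is a pair $(\xi,\nu)\in(\mathbb F_q^m)^d\times\{0,\dots,D-1\}^d$. It determines a point $\theta$ by
$$\theta_j=\xi_j/q+\nu_jv_j/Q .$$
Its box $R_s=R_s(\theta)$ is the $s$-box with
$$\ell_j\equiv(D/w_{sj})\,s\cdot\xi_j+\nu_j\pmod{Dq/|w_{sj}|}.$$
Given $\ell_j$, this congruence allows $|w_{sj}|$ values of $\nu_j$, and each of them determines $s\cdot\xi_j$ modulo $q$. With (4), this gives the first count.

- **(C1)** For each $s$-box $R$, exactly $q^{(m-1)d}\Delta\rho_s/x$ candidates have $R_s=R$.

The cell containing $R_s$ is $(s\cdot\xi_j)_j+g_s(\nu)$, where $g_s(\nu)$ does not depend on $\xi$. Pairwise independence modulo $q$ gives the second count.

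- **(C2)** Exactly $D^dq^{(m-1)d}$ candidates put $R_s$ in a given cell. For $s\ne s'$, exactly $D^dq^{(m-2)d}$ candidates put $R_s$ and $R_{s'}$ in two given cells.

**Good candidates.** Call a candidate *good* if, for every $s$, the cell containing $R_s$ has colour $(r,s)$. Let $U$ be the number of good candidates, and put $\Pi=\prod_s(\mu_r\rho_s)$. By (C2), only a proportion $O(q^{-d})$ of the candidates use two equal or opposite cells. Therefore
$$\mathbb EU=(1-O(q^{-d}))\,\Pi D^dq^{md}.$$

For an $s$-box $R$, let $U_{s,R}$ count the candidates such that $R_s=R$ and, for every $s'\ne s$, the cell containing $R_{s'}$ has colour $(r,s')$. For a fixed candidate, these $d-1$ colour conditions have probability $\Pi/(\mu_r\rho_s)$ if their cells are distinct up to sign. Otherwise they have probability $0$. By (C1),
$$\mathbb EU_{s,R}\le\Gamma:=\frac{\Pi\Delta}{\mu_rx}\,q^{(m-1)d}.$$
The colour probabilities were chosen so that $\Gamma$ does not depend on $s$.

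By (C2), changing one colour changes $U$ by $O(q^{(m-1)d})$ and $U_{s,R}$ by $O(q^{(m-2)d})$. There are at most $q^d$ independent colour choices. By (T2), each of the inequalities
$$U\ge(1-\eta)\Pi D^dq^{md},\qquad U_{s,R}\le(1+\eta)\Gamma \tag{6}$$
fails with probability at most $2\exp(-cq^d)$, for some $c>0$ independent of $q$. Over all $i,r,s,R$ there are $O(q^d)$ such inequalities. So, for large $q$, one colouring satisfies all of them as well as property 3. Fix such a colouring.

**The matching.** Again fix $(i,r)$. Take as vertices the pairs $\{R,-R\}$ such that, for some $s$, $R$ is an $s$-box in a cell of colour $(r,s)$. The colour determines $s$, so distinct vertices cover disjoint subsets of $\mathbb T^d$.

Each good candidate contributes weight $1/(2(1+\eta)\Gamma)$ to the $d$-element edge $\{\{R_s,-R_s\}:s\in S\}$. By (6), the weight through any vertex is at most $1$. By (C2), the weight through two distinct vertices is $O(q^{-d})$. The total weight is at least
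$$\frac{(1-\eta)\Pi D^dq^{md}}{2(1+\eta)\Gamma}=\frac{1-\eta}{1+\eta}\,\mu_rxH .$$
For large $q$, (T3) gives at least $(1-3\eta)\mu_rxH$ pairwise disjoint edges.

Keep $\lceil(1-\varepsilon)\mu_rxH\rceil$ of them. This number is at most $\mu_rxH$ for large $q$. For each kept edge, choose a good candidate producing it and put its point $\theta$ in $\Theta_{ir}$. Properties 1 and 2 follow. ∎

By (4),
$$\operatorname{vol}R_s^{ir}(\theta)=\frac{\rho_s}{2Hx_{ri}} . \tag{7}$$
Hence, for each $(i,r)$, the boxes in property 2 have total volume
$$\frac{|\Theta_{ir}|}{Hx_{ri}}\ge(1-\varepsilon)\mu_r. \tag{8}$$

## 6. Proof of Proposition 6

All objects of Sections 4 and 5 are now fixed, and $N\to\infty$. Put
$$L=\lfloor(N/H)^{1/d}\rfloor,\qquad \kappa(t)=(t,Lt,\dots,L^{d-1}t)\in\mathbb T^d .$$
Then $L^d/N\to1/H$. For fixed nonzero $n\in\mathbb Z^d$, we have $\sum_jn_jL^{j-1}\ne0$ once $L$ is large. By Weyl's criterion,
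$$\int_{\mathbb T}g\circ\kappa\longrightarrow\int_{\mathbb T^d}g \tag{9}$$
for every bounded Borel function $g$ that is continuous almost everywhere.

### Step 1. Sequences with entries in $\mathcal K$

For each $(i,r)$ and $\theta\in\Theta_{ir}$, define a *block* $Y$ of length $L^d$ by
$$Y(n_1+n_2L+\dots+n_dL^{d-1})=F\Big(\sum_{j=1}^d\Big(n_j\theta_j+\frac{n_j^2}{2QL}v_j^{ir}\Big)\Big),\qquad0\le n_j<L .$$
For fixed $i$, the number of blocks is $\sum_r|\Theta_{ir}|\le H\sum_r\mu_rx_{ri}=H$. Concatenate them in any order and append zeros to obtain $X_i\in\mathcal K^N$.

Expanding $F$ gives
$$\widehat Y(t)=\sum_{s\in S}\sum_{\pm}c_s\prod_{j=1}^dG_L\big(\pm s\cdot\theta_j,\ \pm w_{sj}^{ir}/Q;\ L^{j-1}t\big),$$
where one sign is used throughout each product. So $\widehat X_i$ is a sum of a fixed number of terms, one for each box $R=\pm R_s^{ir}(\theta)$. The term for $R$ has modulus $(L^d/N)^{1/2}|c_s|\prod_j|G_L(\cdots)|$.

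Each map $t\mapsto L^{j-1}t$ preserves measure. By Lemma 5, this modulus is bounded uniformly in $N$, and its difference from
$$\frac{|c_s|}{\sqrt{H\operatorname{vol}R}}\,1_R(\kappa(t))=\Big(x_{ri}\frac{2|c_s|^2}{\rho_s}\Big)^{1/2}1_R(\kappa(t))$$
tends to $0$ in measure. The equality here is (7).

For fixed $i$ all these boxes are disjoint. For equal $r$ this is property 2, and for different $r$ the function $\Phi$ takes different values on them. Let $\Phi_i^*$ equal $2x_{ri}|c_s|^2/\rho_s$ on $\pm R_s^{ir}(\theta)$, and $0$ outside these boxes. Then $f_{X_i}-\Phi_i^*\circ\kappa$ is uniformly bounded and tends to $0$ in measure. Therefore
$$\|f_{X_i}-\Phi_i^*\circ\kappa\|_p\to0. \tag{10}$$

By (8), the boxes cover measure at least $1-\varepsilon$. On them $|\Phi_i^*-\Phi_i|\ll\varepsilon$ by (3), and elsewhere $|\Phi_i^*-\Phi_i|\ll1$. Moreover,
$$\int\Phi_i^*=\frac1H\sum_r|\Theta_{ir}|\sum_s2|c_s|^2\ge(1-\varepsilon)^2>1-2\varepsilon .$$
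By (9), (10) and Parseval, for large $N$,
$$\|f_{X_i}-\Phi_i\circ\kappa\|_p\ll\varepsilon^{1/p},\qquad \sum_n|X_i(n)|^2\ge(1-2\varepsilon)N. \tag{11}$$

### Step 2. Their crosscorrelations

Let $Y$ and $Y'$ be blocks of $X_i$ and $X_{i'}$, where $i\ne i'$. View them as arrays on $\{0,\dots,L-1\}^d$. Then $C_{Y,Y'}(u)$ is the sum of the array correlations at those shifts $\delta\in\mathbb Z^d$ with $|\delta_j|<L$ and $\sum_j\delta_jL^{j-1}=u$. There are at most $2^d$ such shifts, since $\delta_1,\delta_2,\dots$ are successively determined modulo $L$.

Fix $\delta$ and expand both copies of $F$. This gives a fixed number of terms. Each is a constant times a product of $d$ quadratic exponential sums over at most $L$ consecutive integers. The phase of the $j$th sum has second derivative
$$\frac{\pm w_{sj}^{ir}\pm w_{s'j}^{i'r'}}{QL}$$
for some choice of the two signs. This is nonzero by (5), so the sum is $O(\sqrt L)$ by (T1).

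There are at most $H^2$ pairs of blocks, and $L^d\le N$. Hence there is $K_0$, independent of $N$, such that
$$|C_{X_i,X_{i'}}(u)|\le K_0\sqrt N\quad\text{for all }u. \tag{12}$$

### Step 3. Rounding to $\mathcal A$

We first extend (T4). Suppose we are given $X\in\mathcal K^N$ and at most $cN$ complex linear forms with coefficients of modulus at most $1$. Then there is $A\in\mathcal A^N$ such that every form is $O_c(\sqrt N)$ at $A-X$.

To see this, write $X(n)=\Psi(\sigma_n,\tau_n)$. With $(\tau_n)$ fixed, the real and imaginary parts of the forms are affine in $(\sigma_n)$, with coefficients in $[-1,1]$. Round $(\sigma_n)$ to signs by (T4). Then keep these signs fixed and round $(\tau_n)$ in the same way.

Use this to replace $X_i$ by $A_i\in\mathcal A^N$ for $i=1,\dots,k$ in turn. At step $i$, use the following linear forms in a variable $E\in\mathbb C^N$:

- $\sqrt N\,\widehat E(\ell/(8N))$ for $0\le\ell<8N$;
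- $C_{E,X_i}(0)$;
- $C_{E,V}(u)$ for $|u|<N$ and $V\in\{A_1,\dots,A_{i-1},X_{i+1},\dots,X_k\}$.

There are at most $(2k+9)N$ forms, so each has modulus $\ll\sqrt N$ at $E_i=A_i-X_i$.

The crosscorrelations of two given sequences change at two steps, each time by $\ll\sqrt N$. Together with (12), this proves **(c)**.

Every $t$ is within $1/(16N)$ of a point $\ell/(8N)$. Bernstein's inequality gives
$$\|\widehat E_i\|_\infty\le\max_\ell|\widehat E_i(\ell/(8N))|+\frac\pi8\|\widehat E_i\|_\infty ,$$
so $\|\widehat E_i\|_\infty\ll1$. By (11), for large $N$,
$$\sum_n|E_i(n)|^2=N-\sum_n|X_i(n)|^2-2\operatorname{Re}C_{E_i,X_i}(0)\le3\varepsilon N .$$
It follows that $\|\widehat E_i\|_{2p}^{2p}\le\|\widehat E_i\|_\infty^{2p-2}\|\widehat E_i\|_2^2\ll\varepsilon$. Also $\|\widehat X_i\|_{2p}\ll1$ by (11). By Hölder's inequality,
$$\|f_{A_i}-f_{X_i}\|_p\le\|\widehat E_i\|_{2p}\big(2\|\widehat X_i\|_{2p}+\|\widehat E_i\|_{2p}\big)\ll\varepsilon^{1/(2p)} .$$
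Combining this with (11), we obtain
$$\|f_{A_i}-\Phi_i\circ\kappa\|_p\ll\varepsilon^{1/(2p)}. \tag{13}$$

### Step 4. The law and the autocorrelations

The function $\Phi\circ\kappa$ takes only the values $x_r$. By (8) and (9), for large $N$ it takes the value $x_r$ on a set of measure at least $(1-2\varepsilon)\mu_r$. Its law can therefore be coupled with $\mu$ so that the two agree with probability at least $1-2\varepsilon$. So their $W_p$-distance is $\ll\varepsilon^{1/p}$. With (13), this proves **(a)**.

Choose a Fejér mean $T_i$ of $\Phi_i$, independent of $N$, with $\|T_i-\Phi_i\|_1<\varepsilon$. By property 3, its coefficients at nonzero frequencies have modulus at most $\varepsilon$. For large $L$, the map $n\mapsto\sum_jn_jL^{j-1}$ is injective on the set consisting of $0$ and the frequencies of $T_i$. So the same coefficient bound holds for $T_i\circ\kappa$.

The $u$th Fourier coefficient of $f_{A_i}$ is $C_{A_i,A_i}(u)/N$. By (9) and (13), for large $N$ and all $u\ne0$,
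$$\frac{|C_{A_i,A_i}(u)|}N\le\varepsilon+\|f_{A_i}-T_i\circ\kappa\|_1\ll\varepsilon^{1/(2p)} .$$
This proves **(b)** and completes the proof of Proposition 6. ∎

## 7. Proofs of Theorems 1–3

**Proof of Theorem 3.** Approximate $\mu$ in $W_p$ by finitely supported measures with rational masses and atoms in $\mathbb Q_{>0}^k$. Their coordinate means are rational and tend to $1$. Divide each coordinate by its mean. This gives measures $\mu^{(\ell)}$ that satisfy the hypotheses of Proposition 6 and converge to $\mu$ in $W_p$.

Apply the proposition to $\mu^{(\ell)}$ with a sufficiently small $\varepsilon$. We obtain $K_\ell$ and $N_\ell$ such that, for every $N\ge N_\ell$, some $k$-tuple over $\mathcal A$ of length $N$ has

- law within $1/\ell$ of $\mu^{(\ell)}$ in $W_p$;
- autocorrelations of modulus at most $N/\ell$ at nonzero shifts;
- crosscorrelations of modulus at most $K_\ell\sqrt N$.

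Enlarge the $N_\ell$ so that they increase strictly and $\omega(N)\ge K_\ell$ for all $N\ge N_\ell$. Use the $\ell$th construction for $N_\ell\le N<N_{\ell+1}$, and arbitrary tuples for $N<N_1$. This family has low peaks, and (T6) gives the stated convergence. ∎

**Proof of Theorem 2.** By (2), the bordered matrix of any unimodular $k$-tuple is $\int b(t)b(t)^{\mathsf T}dt$, where $b=(1,f_{A_1},\dots,f_{A_k})^{\mathsf T}$ is entrywise nonnegative. By (T5), such matrices and their limits are completely positive.

Conversely, let $\widetilde M=\sum_rb_rb_r^{\mathsf T}$ with nonnegative vectors $b_r$ indexed by $0,\dots,k$. For $\eta>0$ put $b_r'=b_r+\eta\mathbf 1$ and $M'=\sum_rb_r'b_r'^{\mathsf T}$. Define
$$\mu_r=\frac{(b_{r0}')^2}{M'_{00}},\qquad x_{ri}=\frac{b'_{ri}}{b'_{r0}}\cdot\frac{M'_{00}}{M'_{0i}} .$$
Then $\sum_r\mu_r=1$ and $\sum_r\mu_rx_{ri}=1$, and
$$\sum_r\mu_rx_{ri}x_{rj}=\frac{M'_{00}M'_{ij}}{M'_{0i}M'_{0j}}\longrightarrow M_{ij}\qquad(\eta\to0).$$
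For each $\eta$, Theorem 3 with $p=2$ and $g(x)=x_ix_j$ gives a family with low peaks whose CDF matrices tend to the left side. Take $\eta=1/\ell$ and splice these families as in the preceding proof. This gives a family with low peaks and limit $M$.

By the Schur complement, $\widetilde M$ is positive semidefinite if and only if $M-\mathbf 1\mathbf 1^{\mathsf T}$ is. So (T5) gives the assertion for $k\le3$.

For $k\ge4$, take a nonnegative positive semidefinite matrix of order $k+1$ that is not completely positive. Since the completely positive cone is closed, adding a small positive multiple of $\mathbf 1\mathbf 1^{\mathsf T}$ preserves these properties and makes all entries positive. Congruence by a suitable positive diagonal matrix also preserves them, and makes the first row all ones. So the condition is strictly stronger for $k\ge4$. ∎

**Proof of Theorem 1.** Clearly 3 implies 2, and 2 implies 1 by inequality (1). Under condition 1, the matrix
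$$M=\begin{pmatrix}1+\alpha&\gamma\\ \gamma&1+\beta\end{pmatrix}$$
is entrywise nonnegative and $M-\mathbf 1\mathbf 1^{\mathsf T}$ is positive semidefinite. So Theorem 2 gives 3.

Finally, $\operatorname{PSC}\to1$ means $\gamma=1-\sqrt{\alpha\beta}$. For $\alpha,\beta\ge0$, this value of $\gamma$ satisfies condition 1 exactly when $\alpha\beta\le1$. ∎

**Remark.** If infinite limits are allowed, the only further triples with $\operatorname{PSC}\to1$ are $(\infty,0,\gamma)$ and $(0,\infty,\gamma)$ with $0\le\gamma\le1$. They are the only candidates because the product of the two ADFs is bounded and $\operatorname{CDF}\le\operatorname{PSC}$. They all occur over $\mathcal A$: splice the families for $(\ell,(1-\gamma)^2/\ell,\gamma)$ as $\ell\to\infty$, and exchange the two sequences if necessary.
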